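\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Isolated points in the space of bi-orderings of a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bi-orderings of a group $G$ form a compact space $O(G)$. For non-abelian free groups, and more generally for free products, this space has no isolated points. We show that a single relation can create them: there is a hyperbolic group with two generators and one $C'(1/6)$ relator that has an isolated bi-ordering. This ordering remains isolated on every subgroup of finite index. Consequently, isolated bi-orderings occur on hyperbolic free-by-cyclic groups that embed in right-angled Artin groups. We also show that the space of bi-invariant preorders of any finitely presented group is homeomorphic to a clopen subset of $O(G)$ for some hyperbolic group $G$.
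\end{abstract}

\section{Introduction}\label{sec:1}

A \textbf{bi-order} on a group $G$ is a total order preserved by both left and right multiplication. All orders in this paper are bi-orders, and we usually drop the prefix. An order is determined by its \textbf{positive cone} $\{g\in G\mid g>1\}$. The positive cones are exactly the conjugation-invariant subsemigroups $P$ for which $G=P\sqcup P^{-1}\sqcup\{1\}$.

Sikora \cite{Sikora} gave the set $O(G)$ of all orders on $G$ a compact, totally disconnected topology, in which a basic clopen set consists of the orders satisfying a given finite list of inequalities. Thus an order is \textbf{isolated} if finitely many of its inequalities determine it. For a countable orderable group, the existence of such an order is the only thing that can prevent $O(G)$ from being a Cantor set.

There are no isolated orders on $\Z^d$ for $d\geq2$ \cite{Sikora}, or on non-abelian nilpotent groups \cite{Morris}. Sikora conjectured the same for non-abelian free groups, and Dovhyi and Muliarchyk \cite{DM} proved his conjecture. Muliarchyk then extended their result to free products.

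\begin{theorem}[\cite{DM,Mul}]\label{known}
A free product of two nontrivial orderable groups has no isolated orders.
\end{theorem}

The familiar groups that do have isolated orders are far from free. Some are solvable, such as $BS(1,2)$. Others consist of piecewise linear homeomorphisms, such as Dlab's groups \cite{Dlab} and Thompson's group, which has eight isolated orders \cite{NR}. This suggests that Theorem \ref{known} might be a consequence of negative curvature.

\begin{question}\label{q1}
Can a non-elementary hyperbolic group have an isolated bi-order?
\end{question}

We know of no earlier example. Our main result gives one, with as few generators and relators as Theorem \ref{known} allows.

\begin{theorem}\label{main}
There is a non-elementary hyperbolic group $G=\langle a,t\mid r\rangle$, with $r$ satisfying the small cancellation condition $C'(1/6)$, that has an isolated bi-order. The restriction of this order to any subgroup $G_0$ of finite index is isolated in $O(G_0)$.
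\end{theorem}

By passing to finite index we obtain examples with several further properties of free groups.

\begin{corollary}\label{special}
There is a non-elementary hyperbolic group with an isolated bi-order that is residually torsion-free nilpotent, embeds in a right-angled Artin group, and has the form $F_n\rtimes\Z$ with $n$ finite.
\end{corollary}

The construction realizes much more than a point. A \textbf{preorder} on a group $\Lambda$ is a normal subgroup $\Lambda_0$, possibly all of $\Lambda$, together with an order on $\Lambda/\Lambda_0$. We identify it with its sign function $p:\Lambda\to\{-1,0,1\}$. The preorders form a closed subspace $PO(\Lambda)$ of $\{-1,0,1\}^{\Lambda}$; see \cite{DR}.

\begin{theorem}\label{transfer}
For every finitely presented group $\Lambda$ there is a non-elementary hyperbolic group $G$, given by a finite $C'(1/6)$ presentation, such that $PO(\Lambda)$ is homeomorphic to a clopen subset of $O(G)$.
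\end{theorem}

For $\Lambda=F_n$, this clopen subset is the space of all ordered groups with $n$ marked generators. For $\Lambda=\Z^2$ we get a hyperbolic group with infinitely many isolated orders, because each epimorphism $\Z^2\to\Z$ defines an isolated preorder.

The proof of Theorem \ref{known} perturbs an order on elements that are too small for the given inequalities to detect. In our groups, every small element is conjugate to one that the inequalities do detect.

\begin{proof}[Sketch of the construction]\leavevmode
\begin{enumerate}[label=Step \arabic*.,ref=\arabic*,leftmargin=*]
\item\label{st1} Find a finitely presented group $Q$ with an isolated order that contains a lexicographically ordered copy of $Q\times\Z\times F_2$.
\item\label{st2} Write $Q=E/R$ with $E$ free. Finitely many inequalities in $E$ can force $R$ to be convex and can determine the sign of every element outside $R$.
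\item\label{st3} Use the copy of $Q\times\Z\times F_2$ to embed $E$ in $Q$. Lift the embedding to an endomorphism $\varphi$ of $E$. Then $\varphi(f)\notin R$ for every $f\neq1$.
\item\label{st4} In the mapping torus of $\varphi$, the elements $f$ and $\varphi(f)$ are conjugate. So the inequalities of Step \ref{st2} determine the signs inside $R$ as well.
\item\label{st5} The lift $\varphi$ is prescribed only modulo $R$. Use this freedom to obtain a small cancellation presentation.\qedhere
\end{enumerate}
\end{proof}

Step \ref{st1} is carried out in Section \ref{sec:3}. The group $Q$ is a one-sided variant of the group $T\mathcal{A}$ of Belk, Hyde and Matucci \cite{BHM}, and its order is isolated thanks to a theorem of Dlab. Section \ref{sec:4} contains Steps \ref{st2} and \ref{st4}. Inequalities that control the action of a generator on a convex jump, as ours do there, were used for another purpose in \cite{Mul}. In Section \ref{sec:5} we carry out Steps \ref{st3} and \ref{st5} and prove the main results. The idea of Step \ref{st5} is due to Rips \cite{Rips}.

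\section{Further notation}\label{sec:2}

Let $(G,<)$ be an ordered group.
\begin{enumerate}
\item We write $g^h=hgh^{-1}$, $[g,h]=ghg^{-1}h^{-1}$ and $|g|=\max\{g,g^{-1}\}$. The sign of $g$ is $\sgn g\in\{-1,0,1\}$. The commutator subgroup of $G$ is $G'$.

\item A subgroup $C$ is \textbf{convex} if $|g|\leq|c|$ with $c\in C$ implies $g\in C$. In particular, $g^k\in C$ with $k\neq0$ implies $g\in C$. The quotient by a normal convex subgroup inherits an order.

\item For $g\neq1$, let $\bar\Gamma_g$ be the smallest convex subgroup that contains $g$, and let $\Gamma_g$ be the largest one that does not. Thus $f\in\bar\Gamma_g$ if and only if $|f|\leq|g|^k$ for some $k$.

\item The \textbf{mapping torus} of an injective endomorphism $\varphi$ of a group $E$ is
\[
E_\varphi=\langle E,t\mid t^{-1}ft=\varphi(f),\ f\in E\rangle=N\rtimes\langle t\rangle,\qquad N=\bigcup_{k\geq0}t^kEt^{-k}.
\]
An order on $E$ with $\sgn\varphi(f)=\sgn f$ for all $f$ extends uniquely to a $t$-invariant order on $N$. It therefore extends uniquely to an order on $E_\varphi$ in which $N$ is convex and $t>1$. We call this the \textbf{standard extension}.
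\end{enumerate}

We will use the following classical fact.

\begin{proposition}[H\"older, Conrad \cite{Conrad}]\label{conrad}
There is a non-decreasing homomorphism $\bar\Gamma_g\to\R$ with kernel $\Gamma_g$, and every non-decreasing homomorphism $\bar\Gamma_g\to\R$ is a multiple of it. In particular, commutators of elements of $\bar\Gamma_g$ lie in $\Gamma_g$.
\end{proposition}

\section{A self-similar ordered group}\label{sec:3}

Let $\D=\Z[1/2]$. An increasing continuous map between intervals is \textbf{dyadic} if it has finitely many breakpoints, all in $\D$, and each piece has the form $y\mapsto2^ky+b$ with $k\in\Z$ and $b\in\D$.

We view Thompson's group $\F$ as the group of dyadic homeomorphisms of $\R$ that are integer translations near $-\infty$ and near $+\infty$. Let $u\in\F$ be the map $u(y)=y+1$. Let $\T$ be Thompson's group of the circle. The following facts are standard; see \cite{CFP}.
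\begin{itemize}
\item $\F$ is finitely presented. The two translation amounts identify $\F/\F'$ with $\Z^2$, so $\F'$ consists of the compactly supported elements.
\item Any two compact intervals with endpoints in $\D$ are related by a dyadic homeomorphism. Hence $\F'$ is transitive on increasing $k$-tuples in $\D$, for every $k$.
\item $\T$ is finitely presented and perfect, and it contains $F_2$.
\end{itemize}

Since $\F$ has no non-abelian free subgroups, we enlarge it.

\begin{definition}
Let $Q$ be the set of increasing homeomorphisms $g$ of $\R$ that are integer translations near $-\infty$ and near $+\infty$, and for which there is a finite set $\Sigma\subset\D$ such that
\begin{enumerate}
\item $g$ is dyadic on every compact interval $[y,y']$ with $[y,y')\cap\Sigma=\emptyset$;
\item if $x\in\Sigma$, then $g(x+2\eta)-g(x)=2\bigl(g(x+\eta)-g(x)\bigr)$ for all small $\eta>0$.
\end{enumerate}
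A point $x$ is \textbf{singular} for $g$ if $g$ is not affine on any interval $[x,x+\varepsilon]$.
\end{definition}

Every $g\in Q$ is affine on a left neighborhood of each point. So $g$ preserves $\D$, and it follows that $Q$ is a group. The elements without singular points form the subgroup $\F$.

For $x<y$ in $\D\cup\{\pm\infty\}$, let $Q[x,y]$ consist of the elements that are supported in $[x,y]$ and not singular at $x$. Put $\F[x,y]=\F\cap Q[x,y]$. Choose a homeomorphism $\R\to(x,y)$ that is dyadic on compact intervals and is a translation near an infinite end of $(x,y)$. Near a finite end, require it to conjugate $u$ to the map that doubles the distance to $x$, or halves the distance to $y$. Conjugation by this homeomorphism gives isomorphisms $Q\cong Q[x,y]$ and $\F\cong\F[x,y]$.

For finite $x$, let $B[x,y]$ consist of the elements that are supported in $[x,y]$ and have no singular point other than $x$. The right germ at $x$ of such an element commutes with doubling about $x$. It therefore acts on the circle $(x,\infty)/\text{doubling}$, as an element of $\T$. Every element of $\T$ arises in this way, and the action is trivial exactly when the germ is affine. So there is an exact sequence, which goes back to Brin \cite{Brin}:
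\begin{equation}\label{exact}
1\to\F[x,y]\to B[x,y]\to\T\to1.
\end{equation}
Hence $B[x,y]$ is finitely presented and contains free groups of every finite rank.

The next lemma also follows from \cite[Theorem 1.1]{BHM}. We give a direct proof.

\begin{lemma}\label{fp}
The group $Q$ is generated by $\F$ and $B[0,\infty]$, and it is finitely presented.
\end{lemma}

\begin{proof}
Let $x$ be singular for $g\in Q$. Choose $f\in\F$ with $fg(x)=x$, and choose $b\in B[x,\infty]$ with the same right germ at $x$ as $fg$. Then $b^{-1}fg$ has fewer singular points than $g$. Since $B[x,\infty]$ is $\F$-conjugate to $B[0,\infty]$, the first claim follows by induction.

The stabilizer of $0$ in $\F$ is $\F_0=\F[-\infty,0]\times\F[0,\infty]$. It is a finitely generated subgroup of the finitely presented group $P=\F[-\infty,0]\times B[0,\infty]$. Let $\widetilde Q$ be the quotient of $\F\ast_{\F_0}P$ by the relations saying that $B[0,1]$ commutes with $B[0,\infty]^u$. Then $\widetilde Q$ is finitely presented. It maps onto $Q$, injectively on $\F$ and on $P$. We show that this map is injective.

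Lift $B[x,y]$ to $\widetilde Q$ as $B[0,f^{-1}(y)]^f$, where $f\in\F$ and $f(0)=x$. The lift does not depend on $f$, because $\F_0\subset P$. It is equivariant under $\F$, and on $\F[x,y]$ it agrees with the inclusion $\F\to\widetilde Q$. The lift of $B[x,y]$ commutes with $\F[-\infty,x]$. For finite $y$ it also commutes with the lift of $B[y,\infty]$, as we see by taking $f$ with $f(1)=y$.

It follows that for $\Sigma=\{x_1<\dots<x_k\}\subset\D$ the lifts of
\[
\F[-\infty,x_1],\quad B[x_1,x_2],\quad\dots,\quad B[x_k,\infty]
\]
commute with one another. Let $P_\Sigma$ be their product. Note that $(P_\Sigma)^f=P_{f(\Sigma)}$ for $f\in\F$.

By \eqref{exact}, $B[x,y]=B[x,y']\,\F[x,y]$ whenever $x<y'<y$. So $\Sigma\subset\Sigma'$ implies $P_\Sigma\subset P_{\Sigma'}\F$ and, taking inverses, $P_\Sigma\subset\F P_{\Sigma'}$. Hence $P_{\Sigma_1}P_{\Sigma_2}\subset\F P_{\Sigma_1\cup\Sigma_2}\F$ for all $\Sigma_1,\Sigma_2$. The union of the sets $P_\Sigma\F$ is therefore a subgroup, and so it is all of $\widetilde Q$.

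Suppose that $bf$ maps to $1$, with $b\in P_\Sigma$ and $f\in\F$. Then the image of $b$ has no singular points, so every factor of $b$ lies in $\F$. Thus $bf\in\F$, and $bf=1$.
\end{proof}

\begin{lemma}\label{normal}
The two translation amounts identify $Q/Q'$ with $\Z^2$, so $Q'$ consists of the compactly supported elements. Every nontrivial subgroup of $Q$ normalized by $Q'$ contains $Q'$.
\end{lemma}

\begin{proof}
Since $\T$ is perfect, \eqref{exact} and Lemma \ref{fp} show that $\F/\F'$ maps onto $Q/Q'$. The composition $\F/\F'\to Q/Q'\to\Z^2$ is an isomorphism, which gives the first claim. It also follows that $Q'=\bigcup_kQ[-k,k]'$, so $Q'$ is perfect.

For the second claim we use Higman's commutator argument \cite{Higman}. Let $L$ be normalized by $Q'$, and let $1\neq g\in L$. Choose a compact interval $I$ disjoint from $g(I)$. If $a,b\in Q$ are supported in $I$, then $[a,b]=[[a,g],b]\in L$. Any two elements of $Q'$ can be conjugated into $I$ by a single element of $\F'$. Hence $L\supset Q''=Q'$.
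\end{proof}

In particular, every subgroup of finite index in $Q$ contains $Q'$.

We now order $Q$. For $g\neq1$, put
\[
z(g)=\sup\{y\mid g(y)\neq y\}\in\R\cup\{\infty\}.
\]
The map $g$ is affine just below $z(g)$. We declare $g>1$ if $g(y)>y$ there. Products and conjugates of positive elements are positive, so this is an order. We have $z(g^h)=h(z(g))$, and $z(g)<z(h)$ implies $|g|<|h|$.

Let $\delta:Q\to\Z$ be the translation amount near $+\infty$. It is a non-decreasing homomorphism, and $\delta(g)\neq0$ exactly when $z(g)=\infty$.

\begin{proposition}[Dlab \cite{Dlab}; see also \cite{NR}]\label{dlab}
The group $\F'$ has exactly four orders. In particular, each of them is isolated.
\end{proposition}

\begin{lemma}\label{isolated}
If $H$ has finite index in $Q$, then the restriction of $<$ to $H$ is isolated in $O(H)$.
\end{lemma}

\begin{proof}
Put $H_0=H\cap\ker\delta$, and let $d$ generate $H$ modulo $H_0$, with $\delta(d)>0$. Since $H$ is finitely generated and $H/H_0\cong\Z$, the subgroup $H_0$ is the normal closure of finitely many nontrivial elements $v_i$. Choose a positive $e_0\in\F'$ with $z(e_0)>z(v_i)$ for all $i$.

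Let $\prec$ be an order on $H$ that agrees with $<$ on $\F'$ and satisfies $d\succ1$ and $v_i^{\pm1}\prec e_0$. By Proposition \ref{dlab}, these conditions amount to finitely many inequalities, all true for $<$. We show that $\prec$ equals $<$. Absolute values below refer to $\prec$.

Let $\F'_y$ be the subgroup of elements of $\F'$ supported in $(y,\infty)$. It is cofinal in $\F'$. Let $C$ be the $\prec$-convex subgroup of $H$ generated by $\F'$. If $g\in H$ and $y$ is large, then $(\F'_y)^g=\F'_{y+\delta(g)}$. So $C$ is normal, and it contains $H_0$.

Suppose that $d\in C$. For any $y$ there is then an $e\in\F'_y$ with $|d|\prec e$, and hence $e^d\prec e^3$. But for large $y$ we have $e^d\in\F'$ and $z(e^d)>z(e^3)$, so $e^d\succ e^3$. This contradiction shows that $C=H_0$. Therefore $\prec$ and $<$ give the same sign to every element outside $H_0$.

We claim that
\begin{equation}\label{small}
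\text{if $h\in H$ is the identity on $[y,\infty)$ and $1\prec e\in\F'_y$, then $|h|\prec e$.}
\end{equation}
Indeed, $h\in C$, so $|h|\prec e'$ for some $e'\in\F'$. Choose $g\in\F'_y$ with $z(e^g)>z(e')$. Then $|h|\prec e^g$. Since $g$ commutes with $h$, we get $|h|\prec e$.

Finally, let $1\neq h\in H_0$. Choose $y<z(h)$ in $\D$ such that $h$ is affine on $[y,z(h)]$. Choose $f\in\F'$ equal to $h$ on $[y,\infty)$, and a positive $e\in\F'_y$ with $z(e)<z(f)$. By \eqref{small}, $|f^{-1}h|\prec e\prec|f|$. So $h$ and $f$ have the same sign for $\prec$. They also have the same sign for $<$, and the two orders agree on $f$.
\end{proof}

It remains to describe the self-similarity of $Q$. Define a homeomorphism $\nu:\R\to(2,\infty)$ by
\[
\nu(k)=2+2^k\ \text{ for integers }k\leq0,\qquad \nu(y)=3+2y\ \text{ for }y\geq0,
\]
interpolating affinely between consecutive integers $k\leq0$. For $g\in Q$, let $\sigma(g)$ equal $\nu g\nu^{-1}$ on $(2,\infty)$ and the identity elsewhere. If $g$ is translation by $k$ near $-\infty$, then $\sigma(g)$ is affine with slope $2^k$ just to the right of $2$. So $\sigma:Q\to Q[2,\infty]$ is an order-preserving embedding, and $\delta\sigma=2\delta$. Fix also a positive element $\tau\in\F[1,2]$.

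\begin{lemma}\label{iota}
Let $q:E\to Q$, $\chi:E\to\Z$, $j:E\to B[0,1]$ and $\kappa:E\to Q[-\infty,0]$ be homomorphisms, with $j$ injective. Then
\begin{equation}\label{defiota}
\iota(f)=\sigma(q(f))\,\tau^{\chi(f)}\,j(f)\,\kappa(f)
\end{equation}
defines an injective homomorphism $\iota:E\to Q$ with $\delta\iota=2\delta q$. We have $\iota(f)>1$ if $q(f)>1$, and also if $q(f)=1$ and $\chi(f)>0$.
\end{lemma}

\begin{proof}
The four factors are supported in $[2,\infty)$, $[1,2]$, $[0,1]$ and $(-\infty,0]$, respectively. So they commute, and the first nontrivial one determines the sign of the product.
\end{proof}

\section{Forcing the order}\label{sec:4}

Fix a finitely presented group $\Lambda$. For Theorem \ref{main} only the trivial group is needed.

\begin{definition}
A \textbf{self-similar system over $\Lambda$} consists of a finitely generated free group $E$, an endomorphism $\varphi$ of $E$, and homomorphisms $\pi:E\to\Lambda$, $q:E\to Q$ and $\chi:E\to\Z$, such that
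\begin{enumerate}[label=(S\arabic*)]
\item\label{s1} $H=q(E)$ has finite index in $Q$, the map $(\pi,q):E\to\Lambda\times H$ is onto, and $\chi$ is nonzero on its kernel $R$;
\item\label{s2} $\pi\varphi=\pi$, and $\delta q\varphi=m\,\delta q$ for some integer $m\geq2$;
\item\label{s3} $q\varphi$ is injective;
\item\label{s4} $q\varphi(f)>1$ if $q(f)>1$, and also if $q(f)=1$ and $\chi(f)>0$.
\end{enumerate}
\end{definition}

By \ref{s3}, $\varphi$ is injective. For $p\in PO(\Lambda)$, define an order $<_p$ on $E$ by giving $f\neq1$ the sign of the first nonzero entry of
\begin{equation}\label{triple}
\bigl(\delta q(f),\ p(\pi(f)),\ \sgn q\varphi(f)\bigr).
\end{equation}
This is a lexicographic combination of preorders. The last of them is an order by \ref{s3}, so $<_p$ is an order.

By \ref{s2} and \ref{s4}, replacing $f$ with $\varphi(f)$ multiplies the first entry of \eqref{triple} by $m$ and leaves the other two unchanged. So $<_p$ has a standard extension to $E_\varphi$, which we also denote by $<_p$.

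\begin{theorem}\label{forcing}
For every self-similar system over $\Lambda$, the map $p\mapsto{<_p}$ is a homeomorphism from $PO(\Lambda)$ onto a clopen subset of $O(E_\varphi)$.
\end{theorem}

\begin{proof}
The sign of a given element of $E_\varphi$ depends on at most one value of $p$, so the map is continuous. Given $g\in\Lambda$, choose $f\in E$ such that $\pi(f)=g$ and $q(f)$ is a negative element of $Q'$. Then $f>_p1$ if and only if $p(g)=1$. So the map is injective. Since $PO(\Lambda)$ is compact, it remains to define the image by finitely many inequalities.

Let $X$ be a basis of $E$. We make the following choices.
\begin{itemize}
\item Elements $r_1,\dots,r_k$ that generate $R$ as a normal subgroup. They exist because $\Lambda\times H$ is finitely presented, by Lemma \ref{fp}.
\item An element $c\in R$ with $\chi(c)>|\chi(r_i)|$ for all $i$.
\item Elements $e_1,e_2\in\ker\pi$ with $q(e_1),q(e_2)\in Q'$ and $q([e_1,e_2])>1$.
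\item A finite set $Y\subset\ker\pi$ such that $<$ is the only order on $H$ in which all elements of $q(Y)$ are positive. It exists by Lemma \ref{isolated}.
\item An element $d\in\ker\pi$ with $\delta q(d)>|\delta q(x)|$ for all $x\in X$.
\end{itemize}
Consider the following inequalities on an order $\prec$ of $E_\varphi$:
\begin{enumerate}[label=(I\arabic*)]
\item\label{i1} $1\prec c$, $\ r_i^{\pm1}\prec c$ for all $i$, and $c^x\prec c^2$ for $x\in X^{\pm1}$;
\item\label{i2} $c\prec[e_1,e_2]$;
\item\label{i3} $1\prec y$ for $y\in Y$;
\item\label{i4} $x\prec d$ for $x\in X^{\pm1}$, and $1\prec t$.
\end{enumerate}

Every order $<_p$ satisfies them. Indeed, by \ref{s4}, an element $f\in E$ is positive for $<_p$ in each of three cases: if $f\in R$ and $\chi(f)>0$; if $\pi(f)=1$ and $q(f)>1$; and if $\delta q(f)>0$. The first case gives \ref{i1} and the second gives \ref{i2} and \ref{i3}. The third, together with $t>_p1$, gives \ref{i4}.

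Conversely, let $\prec$ be any order on $E_\varphi$ that satisfies \ref{i1}--\ref{i4}. Since $f$ and $\varphi(f)$ are conjugate, $\varphi$ preserves the restriction of $\prec$ to $E$. Convexity and absolute values now refer to $\prec$.

\medskip\noindent\textbf{The order on $H$.}
Let $M=\bar\Gamma_c$, taken in $E$. By \ref{i1}, $M^x\subset M$ for all $x\in X^{\pm1}$. So $M$ is normal in $E$, and again by \ref{i1} it contains $R$. Thus $\bar E=E/M$ is an ordered quotient of $\Lambda\times H$.

Suppose that $H\to\bar E$ has a nontrivial kernel. By Lemma \ref{normal} the kernel contains $Q'$, so $e_1,e_2\in M$. Then $[e_1,e_2]\in\Gamma_c$ by Proposition \ref{conrad}, contrary to \ref{i2}. Hence $H$ embeds in $\bar E$, and we identify it with its image. By \ref{i3}, the order that $\bar E$ induces on $H$ is $<$.

\medskip\noindent\textbf{The first entry of \eqref{triple}.}
By \ref{i4}, $E=\bar\Gamma_d$. Let $\theta:E\to\R$ be the homomorphism of Proposition \ref{conrad}. Since $q(d)\neq1$, we have $d\notin M$, and so $M\subset\ker\theta$. We can therefore write $\theta=\theta_1\pi+\theta_2q$, with homomorphisms $\theta_1:\Lambda\to\R$ and $\theta_2:H\to\R$.

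The map $\theta_2$ is non-decreasing on $(H,<)$, and $\theta_2(q(d))=\theta(d)>0$. Proposition \ref{conrad}, applied to $H=\bar\Gamma_{q(d)}$, gives $\theta_2=\alpha\delta$ with $\alpha>0$. By \ref{s2},
\[
\theta\varphi=\theta_1\pi+m\alpha\,\delta q.
\]
This homomorphism is non-decreasing, so it is a multiple of $\theta$. Evaluating at $d$ gives $\theta\varphi=m\theta$. Since $m\neq1$, it follows that $\theta_1=0$ and $\theta=\alpha\,\delta q$. Thus every $f\in E$ with $\delta q(f)\neq0$ has the sign of $\delta q(f)$.

\medskip\noindent\textbf{The stable letter.}
Let $C=\bar\Gamma_d$, now taken in $E_\varphi$. It contains $E$. Since $\theta(\varphi(d))>0$, the elements $d$ and $\varphi(d)$ generate the same convex subgroup. So $t$ normalizes $C$, and $N\subset C$.

If $t\in C$, then $\varphi(d)d^{-1}=[t^{-1},d]\in\Gamma_d$ by Proposition \ref{conrad}. This is impossible, because $\theta(\varphi(d)d^{-1})=(m-1)\theta(d)>0$. Hence $t\notin C$, and so $C=N$. As $t\succ1$, the order $\prec$ is the standard extension of its restriction to $E$.

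\medskip\noindent\textbf{The remaining entries of \eqref{triple}.}
Write $\bar g$ for the image of $g\in\Lambda$ in $\bar E$. It commutes with $H$. Put
\[
\Lambda_0=\{g\in\Lambda\mid|\bar g|\prec h\text{ for all positive }h\in H\}.
\]
Every positive element of $H$ exceeds the square of another one, so $\Lambda_0$ is a subgroup. It is normal because $\Lambda$ commutes with $H$. It contains the kernel of $\Lambda\to\bar E$, and its image is convex in the image of $\Lambda$. So $\prec$ induces an order on $\Lambda/\Lambda_0$. Let $p$ be the resulting preorder.

If $g\notin\Lambda_0$, then $|\bar g|$ exceeds every $h\in H\cap\ker\delta$. Indeed, $h'\preceq|\bar g|$ for some positive $h'\in H$. Since $h$ is the identity near $+\infty$, some $H$-conjugate of $h'$ exceeds $h$, and this conjugation fixes $\bar g$.

Now let $1\neq f\in E$ with $\delta q(f)=0$. The image of $\varphi(f)$ in $\bar E$ is
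\[
\overline{\pi(f)}\cdot q\varphi(f).
\]
By \ref{s2} and \ref{s3}, the second factor is a \emph{nontrivial} element of $H\cap\ker\delta$. If $\pi(f)\notin\Lambda_0$, the first factor is larger in absolute value, and the product has sign $p(\pi(f))$. If $\pi(f)\in\Lambda_0$, the second factor is larger, and the product has the sign of $q\varphi(f)$. In both cases the product is nontrivial, so its sign is that of $\varphi(f)$, and hence that of $f$.

Therefore $\prec$ agrees with $<_p$ on $E$, and so on $E_\varphi$.
\end{proof}

When $\Lambda$ is trivial, $PO(\Lambda)$ is a point, and Theorem \ref{forcing} gives an isolated order. On $E$ it is defined by
\begin{equation}\label{theorder}
f>1\iff q\varphi(f)>1.
\end{equation}

\begin{lemma}\label{index}
For a self-similar system over the trivial group, the restriction of this order to any subgroup $G_0$ of finite index in $E_\varphi$ is isolated in $O(G_0)$.
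\end{lemma}

\begin{proof}
Let $G_1\subset G_0$ be a normal subgroup of finite index in $E_\varphi$. Choose $k\geq1$ with $t^k\in G_1$, and put $E_1=E\cap G_1$. Then $\varphi(E_1)\subset E_1$. The restrictions of $\varphi^k$, $q$ and $\chi$ to $E_1$ form a self-similar system, with $m^k$ in place of $m$. Its mapping torus is
\[
G_2=\langle E_1,t^k\rangle=(N\cap G_1)\rtimes\langle t^k\rangle,
\]
which has finite index in $G_0$.

By \ref{s4}, $q\varphi^k(f)$ and $q\varphi(f)$ have the same sign. So by \eqref{theorder}, the isolated order that Theorem \ref{forcing} gives on $G_2$ is the restriction of ours. Every element of $G_0$ has a positive power in $G_2$, so an order on $G_0$ is determined by its restriction to $G_2$. The same finite set of inequalities therefore isolates the order on $G_0$.
\end{proof}

\section{Choosing the relators}\label{sec:5}

In this section we construct self-similar systems whose mapping tori have small cancellation presentations. Recall that a finite $C'(1/6)$ presentation defines a hyperbolic group. The following lemma is a version of the usual device of Rips \cite{Rips}.

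\begin{lemma}\label{sc}
Let $\Phi$ be a free group with a fixed finite basis, let $R\subset\Phi$ be a non-abelian subgroup, and let $g_1,\dots,g_n\in\Phi$. There are $\rho_1,\dots,\rho_n\in R$ such that the cyclic reductions of $g_1\rho_1,\dots,g_n\rho_n$ satisfy $C'(1/6)$.
\end{lemma}

\begin{proof}
Let $1\neq y\in R$ have axis $A$ and translation length $\ell$ in the Cayley tree. The stabilizer $C$ of $A$ is cyclic, and distinct translates of $A$ have intersections of bounded length. Choose $v\in R\setminus C$. After replacing $g_i$ with $g_iv$ where necessary, we may assume that $g_i\notin C$. For positive integers $K$ and $L$, put
\[
r_i=g_i\,y^{K(iL+1)}\,v\,y^{K(iL+2)}\,v\cdots v\,y^{K(iL+L)}.
\]
Below, $O(1)$ denotes bounds independent of $K$ and $L$.

Each factor $y^{Kk}$ of the bi-infinite product $\cdots r_ir_ir_i\cdots$ determines a translate of $A$. Consecutive translates are distinct, since $v,g_i\notin C$. The projections to a translate of its two neighbors are at distance $Kk\ell+O(1)$. So for large $K$, the axis of $r_i$ runs through these translates in turn. It meets the translate of $y^{Kk}$ in a segment of length $Kk\ell+O(1)$, which we call a \emph{long segment with label $k$}. Consecutive long segments have gaps or overlaps of length $O(1)$. Any other translate of $A$ meets the axis in length $O(1)$. Fix $K$ so large that long segments exceed these bounds and their lengths determine their labels.

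Suppose that the axes of a conjugate of $r_i$ and a conjugate of $r_{i'}$ share a segment whose interior contains a long segment $J$ of the first axis. Then $J$ is also the full intersection of the second axis with the same translate of $A$. So it is a long segment of the second axis, with the same label. A label determines both the index $i$ and the position in $r_i$. Hence $i=i'$, and the two conjugates differ by conjugation by an element that preserves $J$. This element is trivial, because $\Phi$ acts freely on the tree.

It follows that every piece has length at most $2K(n+1)L\ell+O(1)$. The cyclic length of $r_i$ is at least $L(KL\ell-O(1))$. So $C'(1/6)$ holds for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Choose a free group $E$ with basis $x_1,\dots,x_n$ and an epimorphism $(\pi,q):E\to\Lambda\times Q$ whose kernel $R$ contains $x_n$. Let $\chi$ be the exponent sum of $x_n$. Then \ref{s1} holds. Choose an embedding $j:E\to B[0,1]$, let $\kappa$ be trivial, and define $\iota$ by \eqref{defiota}.

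Choose $w_i\in E$ with $\pi(w_i)=\pi(x_i)$ and $q(w_i)=\iota(x_i)$. These conditions persist when $w_i$ is multiplied by an element of $R$. The group $R$ is non-abelian, being a nontrivial normal subgroup of a non-abelian free group. By Lemma \ref{sc}, applied in $E\ast\langle t\rangle$, we may assume that the cyclic reductions of the words $t^{-1}x_i^{-1}t\,w_i$ satisfy $C'(1/6)$.

Define $\varphi(x_i)=w_i$. Then $\pi\varphi=\pi$ and $q\varphi=\iota$, so \ref{s2}--\ref{s4} hold by Lemma \ref{iota}. The group $G=E_\varphi$ is hyperbolic, and it is non-elementary because it contains $E$. Theorem \ref{forcing} completes the proof.
\end{proof}

To reduce the presentation to one relator, we need $\varphi$ to send each basis element but the last to the next one. This prescribes $q$ recursively. The factor $\kappa$ in \eqref{defiota} is there to keep $q$ surjective.

\begin{proof}[Proof of Theorem \ref{main}]
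Choose generators $b_0,\dots,b_{n-3}$ of $Q[-\infty,0]\cong Q$, with $b_0$ equal to $u$ near $-\infty$. Let $E$ be free on $a_0,\dots,a_{n-1}$. Let $\chi$ be the exponent sum of $a_{n-1}$, and let $j:E\to B[0,1]$ be an embedding. Put $\kappa(a_i)=b_i$ for $i\leq n-3$, and $\kappa(a_{n-2})=\kappa(a_{n-1})=1$. Define $q:E\to Q$ by
\[
q(a_0)=u,\qquad q(a_{i+1})=\sigma(q(a_i))\,j(a_i)\,\kappa(a_i),\quad0\leq i\leq n-2.
\]
With $\iota$ as in \eqref{defiota}, this says that $q(a_{i+1})=\iota(a_i)$ for $i\leq n-2$.

We claim that the group $H_1=\langle q(a_0),\dots,q(a_{n-2})\rangle$ is all of $Q$. The element $q(a_1)$ fixes $0$ and is translation by $2$ near $+\infty$, so it does not commute with $u$. Thus $[u,q(a_1)]$ is nontrivial and has compact support. Conjugating it by a power of $u$, we see that
\[
L=\{g\in H_1\mid g\text{ has compact support in }(-\infty,0)\}
\]
is nontrivial. For $i\leq n-3$, the element $q(a_{i+1})\in H_1$ acts on $(-\infty,0]$ as $b_i$. So $L$ is a normal subgroup of $Q[-\infty,0]$. By Lemma \ref{normal}, it contains every element of $Q$ with compact support in $(-\infty,0)$. Conjugating by powers of $u$ gives $Q'\subset H_1$. Finally, the images of $u$ and $q(a_1)$ in $Q/Q'=\Z^2$ are $(1,1)$ and $(1,2)$, which generate. This proves the claim.

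In particular, $q$ is onto. Moreover, $q(a_{n-1})=q(v)$ for some element $v$ of $\langle a_0,\dots,a_{n-2}\rangle$. Then $a_{n-1}v^{-1}$ lies in $R=\ker q$ and $\chi(a_{n-1}v^{-1})=1$. So \ref{s1} holds with $\Lambda$ trivial.

Choose $w\in E$ with $q(w)=\iota(a_{n-1})$. Embed $E$ in the free group on $a$ and $t$ by $a_i\mapsto t^{-i}at^i$. By Lemma \ref{sc}, after multiplying $w$ by an element of $R$, the cyclic reduction $r$ of $t^{-n}a^{-1}t^n\,w$ satisfies $C'(1/6)$. Define
\[
\varphi(a_i)=a_{i+1}\quad(0\leq i\leq n-2),\qquad\varphi(a_{n-1})=w.
\]
Then $q\varphi=\iota$, so by Lemma \ref{iota} we have a self-similar system. Eliminating the generators $a_1,\dots,a_{n-1}$ from its mapping torus gives
\[
G=E_\varphi=\langle a,t\mid r\rangle.
\]
This group is hyperbolic and contains the non-abelian free group $E$. By Theorem \ref{forcing} and Lemma \ref{index}, the standard extension of the order \eqref{theorder} is isolated on $G$ and on all its subgroups of finite index.
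\end{proof}

\begin{proof}[Proof of Corollary \ref{special}]
It is enough to find a subgroup of finite index in the group $G$ above that has the listed algebraic properties.

A finitely presented $C'(1/6)$ group acts properly and cocompactly on a CAT(0) cube complex \cite{Wise}. A hyperbolic group with such an action is virtually special \cite{Agol13}, so it has a subgroup of finite index that embeds in a right-angled Artin group \cite{HW}. Let $G_1$ be such a subgroup of $G$. Subgroups of right-angled Artin groups are residually torsion-free nilpotent \cite{DK} and virtually RFRS \cite{Agol08}.

The first $\ell^2$-Betti number of $G$ vanishes, since $G$ is a mapping torus \cite{Luck}. So does that of $G_1$. An infinite, finitely generated, virtually RFRS group with vanishing first $\ell^2$-Betti number has a subgroup of finite index that maps onto $\Z$ with finitely generated kernel \cite[Theorem 5.3]{Kielak}. Let $G_0\subset G_1$ be such a subgroup, and let $K$ be the kernel.

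Finitely generated subgroups of mapping tori of injective endomorphisms of free groups are finitely presented \cite{FH}, so $K$ is finitely presented. In a finitely generated group of cohomological dimension at most $2$, a finitely presented normal subgroup of infinite index is free \cite{Bieri}. Thus $G_0=K\rtimes\Z$ with $K$ free of finite rank.
\end{proof}

\begin{remark}
Theorem \ref{forcing} describes a clopen part of $O(G)$, not the whole space. We do not know whether an orderable non-elementary hyperbolic group can have only finitely many orders, or whether the fundamental group of a hyperbolic $3$-manifold can have an isolated one.
\end{remark}

\end{document}
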